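\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imm}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf A short proof of local solvability and stability\\
for a partial inverse Sturm-Liouville problem on a star-shaped graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The potential on one edge of a star-shaped graph is to be found from the potentials on the other edges and two series of eigenvalues. N.P.~Bondarenko proved that this problem is locally solvable and stable, by reducing it to Borg's local theorem on two spectra. We give a short direct proof. The Lagrange identity leads to an equation for the potential itself, and this equation is solved by contraction. No transformation operators and no results of inverse spectral theory are used.

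\vspace{1cm}

{\bf \large 1. Introduction}

\bigskip

Sturm-Liouville operators on metric graphs describe waves in thin branching structures (see \cite{BK13}). {\it Inverse problems} for such operators ask for the potentials on the edges in terms of spectral data \cite{Yur05, Piv07}. In a {\it partial} inverse problem some of the potentials are given, so that fewer data are needed. The prototype is the Hochstadt-Lieberman problem on an interval \cite{HL78}, and a survey can be found in \cite{Bond23}.

For star-shaped graphs, the first partial problems were studied by V.N.~Pivovarchik \cite{Piv00}. C.-F.~Yang \cite{Yang10} proved that two series of eigenvalues determine the potential on one edge when the other potentials are known. N.P.~Bondarenko \cite{Bond18} gave a reconstruction algorithm for Yang's problem and established its local solvability and stability \cite[Theorem~2]{Bond18}. That theorem is our subject.

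The proof in \cite{Bond18} passes through two intermediate sets of data. The eigenvalues are first converted into the Cauchy data of the transformation operator kernel, by means of a Riesz basis of vector functions. The Cauchy data are then converted into two spectra on the unknown edge. The stability of each conversion has to be established, and the potential is finally supplied by G.~Borg's local theorem \cite{Borg}, \cite[Section~1.8]{FY01}, which has a substantial proof of its own. The later theory for boundary conditions with entire functions \cite{Bond20a, Bond20b} is more general, but it also reduces the question to a separate local theorem for a classical inverse problem.

In this paper, we prove the theorem of \cite{Bond18} in one step. The requirement that prescribed numbers be eigenvalues is written as an equation $F(h) = 0$ for the increment $h$ of the potential. The Lagrange identity gives an exact formula for $F(h) - F(f)$, which shows that $F$ is close to an invertible linear operator. One completeness lemma yields both this invertibility and the uniqueness of the solution. Apart from the first-order asymptotics of solutions, the tools are Gronwall's inequality, Jensen's formula, Plancherel's theorem, the Fredholm alternative and the contraction principle.

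The ideas behind this argument have a long history. Linearization by products of solutions, followed by successive approximations, is Borg's own method \cite{Borg}; see also \cite{PT87}. M.~Horv\'ath \cite{Hor05} used the Lagrange identity and a nonlinear map of potentials for eigenvalues taken from different spectra, and the stability for such data was studied in \cite{HK10}. Recently X.-J.~Xu, C.-F.~Yang, N.P.~Bondarenko and R.~Xia \cite{XYBX26} obtained local solvability of a half-inverse problem for Bessel operators by inverting the linearized spectral map. Their proof uses transformation operators and the analytic dependence of the eigenvalues on the potential, neither of which is needed here. The statement of our completeness lemma is essentially known \cite{Borg, Hor05}. In the proof that we include, the counting of zeros follows N.~Levinson \cite{Lev40}, and the absorption of the remainder in an exponentially weighted norm is in the spirit of \cite{SU87}. What we add is the observation that, with a suitable normalization at the internal vertex, Borg's scheme applies directly to the problem on the graph and needs only a few elementary estimates.

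\bigskip

{\bf \large 2. Problem statement}

\bigskip

Take $m \ge 2$ edges of length $\pi$ with one common vertex, and identify each of them with $[0, \pi]$ so that this vertex is $x = \pi$. For real potentials $q_j \in L_2(0, \pi)$, let $L$ be the boundary value problem
\begin{gather}
 -y_j'' + q_j(x) y_j = \la y_j, \quad y_j(0) = 0, \quad j = \overline{1, m}, \label{eqv} \\
 y_1(\pi) = \dots = y_m(\pi), \qquad y_1'(\pi) + \dots + y_m'(\pi) = 0. \label{mc}
\end{gather}
We write $L(p)$ for the problem in which $q_1$ is replaced by a real function $p \in L_2(0, \pi)$ and the other potentials are kept.

Put $\om_j = \frac12 \int_0^{\pi} q_j \, dx$ and $\hat\om = \frac1m \sum_{j=1}^m \om_j$, and let $z_1, \dots, z_{m-1}$ be the roots of $\frac{d}{dz} \prod_{j=1}^m (z - \om_j)$, listed with multiplicities in any order. It is known (see \cite{Piv00, Piv07} and \cite[Lemma~1]{Bond18}) that the eigenvalues of $L$, counted with multiplicities, can be arranged in $m$ series $\la_{nk} = \rho_{nk}^2$, $n \in \mathbb N$, such that
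\begin{equation} \label{asympt}
 \rho_{n1} = n - \frac12 + \frac{\hat\om}{\pi n} + \frac{\varkappa_{n1}}{n}, \qquad
 \rho_{nk} = n + \frac{z_{k-1}}{\pi n} + \frac{\varkappa_{nk}}{n}, \quad k = \overline{2, m},
\end{equation}
with $\{ \varkappa_{nk} \} \in l_2$. This fact serves to specify the data of the inverse problem. In the proof, \eqref{asympt} for $k = 1, 2$ is simply a hypothesis on the given eigenvalues.

\medskip

{\bf IP.} Recover $q_1$ from $q_2, \dots, q_m$ and the two series $\{ \la_{nk} \}_{n \in \mathbb N,\, k = 1, 2}$.

\medskip

We call a real function $p \in L_2(0, \pi)$ a {\it solution} of the IP for numbers $\{ \tilde\la_{nk} \}_{n \in \mathbb N, \, k = 1, 2}$ if all of them are eigenvalues of $L(p)$. The labelling of these eigenvalues is dealt with in Remark~\ref{rem:num}.

\bigskip

{\bf \large 3. Solution of the linearized IP}

\bigskip

Below $\| \cdot \|$ is the $L_2$-norm, and $C$ stands for various positive constants. For a real $p \in L_2(0, \pi)$, denote by $u(x, \rho; p)$ the solution of
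\begin{equation} \label{eqp}
 -y'' + p(x) y = \rho^2 y
\end{equation}
with $y(0) = 0$, $y'(0) = \rho$. It is an odd entire function of $\rho$ and satisfies
$$
 u(x, \rho; p) = \sin \rho x + \frac{1}{\rho} \int_0^x \sin \rho (x - t) \, p(t) \, u(t, \rho; p) \, dt.
$$
Gronwall's inequality gives the standard estimate (see \cite[Section~1.1]{FY01})
\begin{equation} \label{asu}
 u(x, \rho; p) = \sin \rho x + O\bigl( |\rho|^{-1} e^{|\Imm \rho| x} \bigr), \quad |\rho| \ge 1, \quad x \in [0, \pi].
\end{equation}
Introduce the boundary values
$$
 s_j(\rho) = u(\pi, \rho; q_j), \qquad c_j(\rho) = \rho^{-1} u'(\pi, \rho; q_j), \qquad M_j(\rho) = \frac{c_j(\rho)}{s_j(\rho)}.
$$
Inserting \eqref{asu} into the integral equation and using the Riemann-Lebesgue lemma, we get
\begin{equation} \label{ass}
 s_j(\rho) = \sin \rho \pi - \frac{\om_j \cos \rho \pi}{\rho} + o(\rho^{-1}), \quad \rho \to +\infty.
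\end{equation}

We work under the first four {\bf assumptions} of \cite{Bond18}, where $n \in \mathbb N$, $k = 1, 2$, $j = \overline{1, m}$:

\smallskip

(i) the numbers $\la_{nk}$ are pairwise different;

(ii) they are positive, and we take $\rho_{nk} > 0$;

(iii) $s_j(\rho_{nk}) \ne 0$;

(iv) $z_1 \ne \om_j$.

\smallskip

\noindent The remaining assumption (v) of \cite{Bond18}, which concerns the point $\la = 0$, is not needed. Merge the two series into one sequence by setting $\rho_{2n-1} := \rho_{n1}$, $\rho_{2n} := \rho_{n2}$. Then $\rho_n = n/2 + O(1/n)$.

\begin{lem} \label{lem:compl}
Let $\theta_n = n/2 + O(1/n)$, $n \in \mathbb N$, be distinct positive numbers, and let $p_1, p_2, h \in L_2(0, \pi)$ be real. If the function
$$
 H(\rho) := \int_0^{\pi} h(x) \, u(x, \rho; p_1) \, u(x, \rho; p_2) \, dx
$$
vanishes at every $\theta_n$, then $h = 0$.
\end{lem}

\begin{proof}
The function $H$ is even and entire. It vanishes at $\pm \theta_n$ and at least to the second order at the origin. By \eqref{asu}, $|H(\rho)| \le C e^{2\pi |\Imm \rho|}$ for $|\rho| \ge 1$. Suppose that $H \not\equiv 0$. Then Jensen's formula on the circle $|\rho| = N/2$, where $N \ge 2$ is an integer, gives
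$$
 2 \log N + 2 \sum_{n=1}^N \log \frac{N}{2\theta_n} - C \le \frac{1}{2\pi} \int_0^{2\pi} \log \bigl| H\bigl( \tfrac N2 e^{i\varphi} \bigr) \bigr| \, d\varphi \le 2N + C.
$$
(Any $\theta_n$ outside the circle only decreases the left-hand side.) Since $2\theta_n / n = 1 + O(n^{-2})$, the sum equals $\log (N^N / N!) + O(1) = N - \frac12 \log N + O(1)$ by Stirling's formula. Hence $\log N \le C$ for all $N$, which is false. So $H \equiv 0$.

Now \eqref{asu} implies that, for $\rho = \sigma + i\tau$ with $\tau \ge 0$ and $|\rho| \ge 1$,
$$
 \left| \int_0^{\pi} h(x) (1 - \cos 2\rho x) \, dx \right| \le \frac{C}{|\rho|} \int_0^{\pi} |h(x)| e^{2\tau x} \, dx.
$$
Letting $\rho \to +\infty$ along the real axis, we find that $\int_0^{\pi} h \, dx = 0$. Put $h_{\tau}(x) = h(|x|) e^{2\tau x}$ on $(-\pi, \pi)$. The last inequality then yields
$$
 \left| \int_{-\pi}^{\pi} h_{\tau}(x) e^{-2i\sigma x} \, dx \right|^2 \le \frac{C \| h_{\tau} \|^2}{\sigma^2 + \tau^2}, \quad \sigma \in \mathbb R, \quad \tau \ge 1,
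$$
with $C$ independent of $\sigma$ and $\tau$. Integrating over $\sigma$ and applying Plancherel's theorem, we obtain $\| h_{\tau} \|^2 \le C \tau^{-1} \| h_{\tau} \|^2$. For large $\tau$ this forces $h = 0$.
\end{proof}

Let $X$ be the space of real functions $h \in L_2(0, \pi)$ with $\int_0^{\pi} h \, dx = 0$, and let $l_2$ consist of real sequences. Define
$$
 w_n(x) := u(x, \rho_n; q_1), \qquad Ah := \left\{ \int_0^{\pi} h(x) w_n^2(x) \, dx \right\}_{n \in \mathbb N}.
$$
As we shall see in Section~4, the operator $A$ is the linearization of the IP.

\begin{lem} \label{lem:A}
The operator $A \colon X \to l_2$ is bounded and has a bounded inverse defined on all of $l_2$.
\end{lem}

\begin{proof}
By \eqref{asu}, $w_n^2(x) = \frac12 (1 - \cos nx) + O(1/n)$ uniformly in $x$. Thus $A$ differs by a Hilbert-Schmidt operator from the map $h \mapsto \{ -\frac12 \int_0^{\pi} h(x) \cos nx \, dx \}_{n \in \mathbb N}$, which is an isomorphism of $X$ onto $l_2$. By Lemma~\ref{lem:compl}, $A$ is injective. The Fredholm alternative completes the proof.
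\end{proof}

\bigskip

{\bf \large 4. Local solvability and stability}

\bigskip

Let $L$ satisfy (i)--(iv), and let $\tilde\la_{nk}$ be real numbers such that
\begin{equation} \label{eps}
 \left( \sum_{n=1}^{\infty} \sum_{k=1,2} n^2 |\rho_{nk} - \tilde\rho_{nk}|^2 \right)^{1/2} < \eps \le \eps_0, \qquad \tilde\rho_{nk} := \sqrt{\tilde\la_{nk}}.
\end{equation}
We shall show that, for small $\eps_0$, the IP for these numbers has exactly one solution, and that it lies within $C\eps$ of $q_1$. From now on, $\eps_0$ and the constants $C$ depend only on $L$ and its two chosen series of eigenvalues.

Merge the numbers $\tilde\rho_{nk}$ into a sequence $\tilde\rho_n$ as before, and put $\xi_n := n |\tilde\rho_n - \rho_n|$. Then $\| \xi \|_{l_2} < 2\eps$. The $\rho_n$ are separated from zero and from each other. So, for small $\eps_0$, the $\tilde\rho_n$ are positive and distinct, $C^{-1} n \le \tilde\rho_n \le Cn$, and $\tilde\rho_n = n/2 + O(1/n)$.

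All comparisons of solutions will come from the following estimate.

\begin{lem} \label{lem:gron}
Let $y$ and $y_*$ be real solutions of \eqref{eqp} for the pairs $(p, \rho)$ and $(p_*, \rho_*)$, where $\|p\|, \|p_*\| \le Q$ and $\rho, \rho_* \ge \delta > 0$. Put $Y = (y, y'/\rho)^T$ and $Y_* = (y_*, y_*'/\rho_*)^T$. Then, for all $x, x_0 \in [0, \pi]$, we have $|Y_*(x)| \le K |Y_*(x_0)|$ and
$$
 |Y(x) - Y_*(x)| \le K |Y(x_0) - Y_*(x_0)| + K \left( |\rho - \rho_*| + \frac{\| p - p_* \|}{\rho} \right) |Y_*(x_0)|,
$$
where $K$ depends only on $Q$ and $\delta$.
\end{lem}

\begin{proof}
Equation \eqref{eqp} reads $Y' = (\rho J + \rho^{-1} p E) Y$ with $J = \left[\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right]$, $E = \left[\begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix}\right]$. The matrix $e^{\rho J x}$ is a rotation. Hence, by variation of constants and Gronwall's inequality, every solution of $Z' = (\rho J + \rho^{-1} p E) Z + \Phi$ satisfies
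$$
 |Z(x)| \le e^{\sqrt{\pi} Q / \delta} \left( |Z(x_0)| + \int_0^{\pi} |\Phi| \, dt \right).
$$
Used for the pair $(p_*, \rho_*)$ with $\Phi = 0$, this gives the first claim. For the second, take $Z = Y - Y_*$, for which
$$
 \Phi = \left( (\rho - \rho_*) \Bigl( J - \frac{p_*}{\rho \rho_*} E \Bigr) + \frac{p - p_*}{\rho} E \right) Y_*. \qedhere
$$
\end{proof}

Next we turn the matching conditions into a condition on the first edge. Let $\rho > 0$ and $s_j(\rho) \ne 0$ for $j \ge 2$. Every solution of \eqref{eqv} for $L(p)$ with $\la = \rho^2$ has the form $y_1 = \alpha_1 u(\cdot, \rho; p)$, $y_j = \alpha_j u(\cdot, \rho; q_j)$, $j \ge 2$. Continuity at the vertex means that $\alpha_j = \alpha_1 u(\pi, \rho; p) / s_j(\rho)$. Therefore, by \eqref{mc}, $\rho^2$ is an eigenvalue of $L(p)$ if and only if
\begin{equation} \label{crit}
 u'(\pi, \rho; p) + \rho \, u(\pi, \rho; p) \sum_{j=2}^m M_j(\rho) = 0.
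\end{equation}
In particular, (iii) gives
\begin{equation} \label{sumM}
 M_1(\rho_n) + \dots + M_m(\rho_n) = 0.
\end{equation}
Define
$$
 a_n := s_1(\rho_n) \ne 0, \qquad b_n := -a_n \sum_{j=2}^m M_j(\tilde\rho_n),
$$
and, for real $h \in L_2(0, \pi)$,
$$
 u_n(x; h) := u(x, \tilde\rho_n; q_1 + h), \qquad F_n(h) := a_n u_n'(\pi; h) - \tilde\rho_n b_n u_n(\pi; h).
$$
The factor $a_n$ compensates for the growth of $M_j$ along the second series, and so allows us to treat both series together.

\begin{lem} \label{lem:vertex}
If $\eps_0$ is small enough, then $s_j(\tilde\rho_n) \ne 0$ for all $j$ and $n$, and
$$
 |b_n - c_1(\rho_n)| \le C \xi_n, \qquad |F_n(0)| \le C \xi_n.
$$
\end{lem}

\begin{proof}
By \eqref{asympt} and \eqref{ass}, $|s_j(\rho_{n1})| \to 1$ and $n |s_j(\rho_{n2})| \to |z_1 - \om_j|$. In view of (iii) and (iv), it follows that
\begin{equation} \label{size}
 n^{-1} \le C |a_n|, \qquad |a_n| \le C |s_j(\rho_n)|, \quad j = \overline{1, m}, \quad n \in \mathbb N.
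\end{equation}
By Lemma~\ref{lem:gron} with $x_0 = 0$, the values $s_j(\rho_n)$, $c_j(\rho_n)$ are bounded, and they change by at most $C \xi_n / n$ when $\rho_n$ is replaced by $\tilde\rho_n$. By \eqref{size}, this change is at most $C \eps |s_j(\rho_n)|$. Hence, for small $\eps_0$, the ratio $s_j(\tilde\rho_n) / s_j(\rho_n)$ lies between $1/2$ and $2$, and
$$
 d_{nj} := M_j(\tilde\rho_n) - M_j(\rho_n) \quad \text{satisfies} \quad |d_{nj}| \le \frac{C \xi_n}{n a_n^2}.
$$
By \eqref{sumM},
$$
 b_n - c_1(\rho_n) = -a_n \sum_{j=2}^m d_{nj}, \qquad
 F_n(0) = \tilde\rho_n a_n s_1(\tilde\rho_n) \sum_{j=1}^m d_{nj}.
$$
The first quantity is at most $C \xi_n / (n |a_n|) \le C \xi_n$ in modulus. The second is at most $C \xi_n$, because $\tilde\rho_n \le Cn$ and $|s_1(\tilde\rho_n)| \le 2 |a_n|$.
\end{proof}

By \eqref{crit}, the function $q_1 + h$ solves the IP for $\{ \tilde\la_{nk} \}$ if and only if $F(h) := \{ F_n(h) \}_{n \in \mathbb N} = 0$.

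For real $f \in L_2(0, \pi)$, let $v_n(x; f)$ be the solution of \eqref{eqp} with $p = q_1 + f$, $\rho = \tilde\rho_n$ and
$$
 v_n(\pi; f) = a_n, \qquad v_n'(\pi; f) = \tilde\rho_n b_n.
$$
The Wronskian $u_n'(x; h) v_n(x; f) - u_n(x; h) v_n'(x; f)$ has the derivative $(h - f) u_n v_n$. It equals $F_n(h)$ at $x = \pi$ and $\tilde\rho_n v_n(0; f)$ at $x = 0$. The choice $h = f$ shows that
\begin{equation} \label{v0}
 F_n(f) = \tilde\rho_n v_n(0; f).
\end{equation}
For arbitrary $h$ and $f$ we therefore have the Lagrange identity
\begin{equation} \label{lagr}
 F_n(h) - F_n(f) = \int_0^{\pi} (h(x) - f(x)) \, u_n(x; h) \, v_n(x; f) \, dx.
\end{equation}

\medskip

{\it Existence and stability.} Let $h, f \in X$ and $\|h\|, \|f\| \le 1$. We compare $u_n$ and $v_n$ with $w_n$ by Lemma~\ref{lem:gron}. At $x_0 = 0$, the vectors $Y$ for $u_n$ and $w_n$ both equal $(0, 1)^T$. At $x_0 = \pi$, the vectors for $v_n$ and $w_n$ are $(a_n, b_n)^T$ and $(a_n, c_1(\rho_n))^T$, and they differ by at most $C \xi_n$ by Lemma~\ref{lem:vertex}. Consequently, $u_n$ and $w_n$ are uniformly bounded, and
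$$
 |u_n(x; h) - w_n(x)| + |v_n(x; f) - w_n(x)| \le C \left( \xi_n + \frac{\|h\| + \|f\|}{n} \right).
$$
So $|u_n v_n - w_n^2|$ obeys a bound of the same form. Inserting it into \eqref{lagr}, squaring and summing over $n$, we obtain
\begin{equation} \label{main}
 \| F(h) - F(f) - A(h - f) \|_{l_2} \le C (\eps + \|h\| + \|f\|) \, \| h - f \|.
\end{equation}
Lemma~\ref{lem:vertex} gives $\| F(0) \|_{l_2} \le C \eps$. Together with \eqref{main} for $f = 0$, this shows that $F(h) \in l_2$.

By Lemma~\ref{lem:A}, the map $T(h) := h - A^{-1} F(h)$ is thus defined on the unit ball of $X$, takes values in $X$, and satisfies
$$
 \| T(0) \| \le C_0 \eps, \qquad \| T(h) - T(f) \| \le C_0 (\eps + \|h\| + \|f\|) \, \| h - f \|
$$
with a fixed constant $C_0$. Decrease $\eps_0$ so that $2 C_0 \eps_0 \le 1$ and $C_0 (1 + 4 C_0) \eps_0 \le 1/2$. On the closed ball $\|h\| \le 2 C_0 \eps$, the map $T$ then has Lipschitz constant at most $1/2$, and hence it sends this ball into itself. Its fixed point $h$ satisfies $F(h) = 0$. So $\tilde q_1 := q_1 + h$ solves the IP, and $\| \tilde q_1 - q_1 \| \le 2 C_0 \eps$.

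\medskip

{\it Uniqueness.} Let $q_1 + h$ and $q_1 + f$ be any two solutions, with no restriction on the norms or the mean values of $h$ and $f$. Then $F(h) = F(f) = 0$. By \eqref{v0}, $v_n(0; f) = 0$. Since $a_n \ne 0$, the function $v_n(\cdot\,; f)$ is a nonzero multiple of $u_n(\cdot\,; f)$. Now \eqref{lagr} gives
$$
 \int_0^{\pi} (h(x) - f(x)) \, u(x, \tilde\rho_n; q_1 + h) \, u(x, \tilde\rho_n; q_1 + f) \, dx = 0, \quad n \in \mathbb N,
$$
and $h = f$ by Lemma~\ref{lem:compl}.

\medskip

We have arrived at the following result, which contains \cite[Theorem~2]{Bond18}.

\begin{thm} \label{thm:main}
Let $L$ and its eigenvalues $\{ \la_{nk} \}_{n \in \mathbb N,\, k = 1, 2}$ satisfy (i)--(iv). Then there are constants $\eps_0 > 0$ and $C > 0$, depending only on these data, with the following property. Whenever real numbers $\{ \tilde\la_{nk} \}_{n \in \mathbb N,\, k = 1, 2}$ satisfy \eqref{eps} with some $\eps \in (0, \eps_0]$, the IP for these numbers and the potentials $q_2, \dots, q_m$ has exactly one real solution $\tilde q_1 \in L_2(0, \pi)$. Moreover,
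$$
 \| q_1 - \tilde q_1 \| < C \eps, \qquad \int_0^{\pi} \tilde q_1 \, dx = \int_0^{\pi} q_1 \, dx.
$$
\end{thm}

\begin{remark} \label{rem:num}
The numbers $\tilde\la_{nk}$ can be taken as the first two series of eigenvalues of $L(\tilde q_1)$. Indeed, the mean value of the potential is preserved, so the spectrum of $L(\tilde q_1)$ has a numbering $\{ \mu_{nk} \}$ that obeys \eqref{asympt} with the same $\hat\om$ and $z_k$. By \eqref{eps}, the $\tilde\rho_{nk}$ also obey \eqref{asympt}. Hence, for large $n$, we have $\tilde\la_{n1} = \mu_{n1}$ and $\tilde\la_{n2} = \mu_{nk}$ for some $k = k(n) \ge 2$ with $z_{k-1} = z_1$. Exchange $\mu_{n2}$ and $\mu_{nk}$ for these $n$. Since the given numbers are distinct, a finite permutation puts the rest of them in their places. Neither operation affects \eqref{asympt}.
\end{remark}

\begin{remark}
The iterations $h_0 = 0$, $h_{l+1} = T(h_l)$ satisfy $\| q_1 + h_l - \tilde q_1 \| \le 2^{1-l} C_0 \eps$, so the proof is constructive. This procedure needs the nearby potential $q_1$ as a starting point. It does not replace the algorithm of \cite[Section~3]{Bond18}, which requires no initial approximation.
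\end{remark}

\end{document}
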